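\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\s{{\mathbb S}}
\def\e{\varepsilon}

\begin{document}

\title[Equivariant compactifications]
{An action on the rational sphere whose only equivariant compactification is a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pestov's theorem that some countable metrizable group admits a continuous action on the space of rationals with no equivariant compactification other than a point. The space consists of the finitely supported rational sequences and one point at infinity. The group is free abelian and acts coordinatewise, by the powers of a single homeomorphism of the line. No recursion is involved. Variants of the example give a Polish action and a transitive action with the same property.
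\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Tychonoff space with a continuous action of a Hausdorff topological group $G$. By an {\em equivariant compactification} of $X$ one means a continuous equivariant map $i\colon X\to K$, with dense image, into a compact Hausdorff space on which $G$ acts continuously. The map $i$ need not be injective, and one wants to know how much of $X$ it can retain.

When $G$ is locally compact, $i$ can be chosen to be a topological embedding, by a theorem of de Vries \cite{dV}. The first action for which it cannot was found by Megrelishvili \cite{Meg88,Meg89}; see also \cite{MS}. His space is a metric fan whose edges are subdivided by fixed points, and in every equivariant compactification the ends of the edges converge to the vertex. When two such fans are joined along their ends, no equivariant compactification separates the two vertices.

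Smirnov asked in the 1980s whether an entire non-trivial space can be forced to collapse (see \cite{Meg07}). Pestov \cite{P} answered this with the following theorem: {\em some countable metrizable group acts continuously on the space $\Q$ of rationals so that all equivariant compactifications are singletons.} He attaches a double fan to each ordered pair of distinct points, enlarges the group to a wreath product, and repeats this infinitely often. Most of the work lies in carrying the topologies and the continuity of the action through each step and to the limit. This is the only earlier proof known to us, and it is the one recounted in the December 2026 draft of Megrelishvili's book \cite[Ch.~3]{Meg26}.

Here we prove the same theorem by writing an action down directly. The idea is that in a sequence space a fan already issues from every point $x$: its edges are the rays $x+te_n$, $t\geq 0$. One coordinatewise action serves all of these fans at once. If a single point $\infty$ is added, each of them becomes a double fan with vertices $x$ and $\infty$, and so $i(x)=i(\infty)$ for every $x$.

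The mechanism that collapses an individual double fan, an estimate along a chain of fixed points, is Megrelishvili's. A rational fan was first considered by van Mill \cite[Rem.~3.4]{vM}. From \cite{P} we take the dyadic spacing of the fixed points, with the resulting bound of $2$ on the distortion, and the appeal to Sierpi\'nski's characterization of $\Q$. Our contribution is the choice of the space and the action, which does away with the gluing, the wreath products and the iteration.

The proof occupies Sections \ref{s:functions}--\ref{s:collapse}. The concluding remarks, on which it does not depend, treat three questions listed at the end of \cite{P}.

\section{Functions on equivariant compactifications}
\label{s:functions}

We recall one standard notion. A continuous function $f\colon X\to\R$ is {\em $\pi$-uniform} if for each $\e>0$ there is a neighbourhood $V$ of the identity in $G$ such that
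\[\abs{f(vy)-f(y)}<\e\quad\mbox{for all }v\in V,\ y\in X.\]

\begin{lemma}
\label{l:functions}
If all $\pi$-uniform functions on a non-empty $G$-space $X$ are constant, then every equivariant compactification $i\colon X\to K$ is a singleton.
\end{lemma}

\begin{proof}
Let $\phi\colon K\to\R$ be continuous and let $\e>0$. The open set
$\{(g,z)\in G\times K\colon \abs{\phi(gz)-\phi(z)}<\e\}$
contains $\{e\}\times K$, so by compactness it contains $V\times K$ for a neighbourhood $V$ of the identity $e$. Thus $\phi\circ i$ is $\pi$-uniform, hence constant. Since $i(X)$ is dense, $\phi$ is constant. But continuous functions separate the points of $K$.
\end{proof}

\section{A coordinatewise action}
\label{s:action}

\subsection{}
Let $\ell^2$ be the real Hilbert space with the standard basis $e_1,e_2,\ldots$. Form the space $\s=\ell^2\cup\{\infty\}$, in which $\ell^2$ is open and has the norm topology, and the sets $\{x\colon\norm x>R\}\cup\{\infty\}$ are the basic neighbourhoods of $\infty$. Stereographic projection identifies $\s$ with the unit sphere of $\ell^2\oplus\R$, so $\s$ is metrizable. Denote by $E\subseteq\ell^2$ the set of finitely supported rational sequences. Our space is
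\[X=E\cup\{\infty\}\subseteq\s.\]

Our group $G$ is the additive group of finitely supported integer sequences, topologized as a subgroup of the product $\Z^{\N}$, where $\Z$ is discrete and $\N=\{1,2,\ldots\}$. It is countable and metrizable, and the subgroups
\[V_n=\{g\in G\colon g_r=0\mbox{ for all }r<n\}\]
form a neighbourhood base at zero.

\subsection{}
The formula $h(t)=3-2/t$ defines an increasing bijection of $[1,2]$ which permutes the rational points and satisfies $h(t)>t$ for $1<t<2$. Extend it to an increasing bijection, and thus a homeomorphism, of $\R$ by
\[h(0)=0,\qquad h(\pm 2^jt)=\pm 2^jh(t)\quad (j\in\Z,\ 1\leq t\leq 2).\]
Then $h(\Q)=\Q$. Each interval $\pm[2^j,2^{j+1}]$ is mapped onto itself, whence
\begin{equation}
\label{eq:two}
\abs t/2\leq\abs{h^m(t)}\leq 2\abs t\quad\mbox{for all }t\in\R,\ m\in\Z.
\end{equation}
If $2^j<t<2^{j+1}$, then $h^m(t)$ increases with $m$, and its limits in both directions are fixed by $h$. Therefore
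\begin{equation}
\label{eq:limits}
h^{-m}(t)\to 2^j\quad\mbox{and}\quad h^m(t)\to 2^{j+1}\quad\mbox{as }m\to+\infty.
\end{equation}

\subsection{}
Let $G$ act on $X$ by the rule
\begin{equation}
\label{eq:action}
gx=\left(h^{g_1}(x_1),h^{g_2}(x_2),\ldots\right),\qquad g\infty=\infty.
\end{equation}

\begin{lemma}
\label{l:continuous}
This action is continuous.
\end{lemma}

\begin{proof}
By \eqref{eq:two}, $\norm{gy}\geq\norm y/2$ for all $g\in G$ and $y\in E$. This gives continuity at every point $(g,\infty)$.

Each $g\in G$ is continuous on the open invariant set $E$, because it applies continuous functions to finitely many coordinates and leaves the others alone. As $(g+v)y=g(vy)$, it remains to check continuity at the points $(0,x)$, $x\in E$. Choose $n$ so that $x_r=0$ for all $r\geq n$. Then
\[\norm{vy-x}\leq 2\norm{y-x}\quad\mbox{for all }v\in V_n,\ y\in E.\]
Indeed, for $r<n$ the $r$-th coordinates of $vy-x$ and $y-x$ coincide, while for $r\geq n$ they are $h^{v_r}(y_r)$ and $y_r$, and \eqref{eq:two} applies.
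\end{proof}

\section{Collapsing the space to the point at infinity}
\label{s:collapse}

\subsection{}
We now run Megrelishvili's chain estimate along a ray from $x$ to $\infty$. The number of steps will be fixed first, and the direction of the ray afterwards.

\begin{lemma}
\label{l:constant}
Every $\pi$-uniform function $f$ on $X$ is constant.
\end{lemma}

\begin{proof}
Let $x\in E$ and $\e>0$. Since $f$ is continuous at $x$ and at $\infty$, and $\norm{x+2^ke_n}\geq 2^k-\norm x$, there is $k\geq 1$ such that, for all $n$,
\begin{equation}
\label{eq:ends}
\abs{f(x+2^{-k}e_n)-f(x)}<\e,\qquad \abs{f(x+2^ke_n)-f(\infty)}<\e.
\end{equation}
Now take $n$ so large that $x_n=0$ and $\abs{f(vy)-f(y)}<\e/(2k)$ for all $v\in V_n$ and $y\in X$.

Let $j\in\Z$, and pick a rational $t$ with $2^j<t<2^{j+1}$. The element of $V_n$ with $2m$ in the $n$-th place and zeros elsewhere sends $x+h^{-m}(t)e_n$ to $x+h^m(t)e_n$. So the values of $f$ at these two points differ by less than $\e/(2k)$. Letting $m\to+\infty$ and using \eqref{eq:limits}, we get
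\[\abs{f(x+2^{j+1}e_n)-f(x+2^je_n)}\leq\frac{\e}{2k}.\]
Adding these inequalities for $j=-k,\ldots,k-1$ to those in \eqref{eq:ends} yields $\abs{f(x)-f(\infty)}<3\e$. Hence $f(x)=f(\infty)$.
\end{proof}

\subsection{}
By Lemma \ref{l:continuous}, the countable metrizable group $G$ acts continuously on $X$. By Lemmas \ref{l:functions} and \ref{l:constant}, every equivariant compactification of $X$ is a singleton. The space $X$ is countable and metrizable and has no isolated points, and Sierpi\'nski's theorem \cite{S} says that every non-empty space with these three properties is homeomorphic to $\Q$. This proves Pestov's theorem, with an abelian acting group. \qed

\section{Concluding remarks}

\subsection{}
\label{ss:polish}
Pestov asks whether the group and the space can both be Polish \cite[6.2]{P}, and whether the space can be $\ell^2$ \cite[6.8]{P}. Completing our example answers both questions: {\em the Polish group $\Z^{\N}$ acts continuously on a space homeomorphic to $\ell^2$ so that all equivariant compactifications are singletons.}

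By \eqref{eq:two}, the rule \eqref{eq:action} defines an action of $\Z^{\N}$ on $\s$, which is continuous at the points $(g,\infty)$ as before. Fix $g\in\Z^{\N}$ and $x\in\ell^2$, and let $P_n$ be the projection onto the first $n$ coordinates. If $g'$ agrees with $g$ in these coordinates, then
\[\norm{g'y-gx}\leq\norm{P_n(gy-gx)}+2\norm{y-P_ny}+2\norm{x-P_nx}.\]
As $y\to x$, the right-hand side tends to $4\norm{x-P_nx}$, which is arbitrarily small for large $n$. So the action is continuous. A $\pi$-uniform function on $\s$ is constant on the dense subset $X$ by Lemma \ref{l:constant}, hence constant, and Lemma \ref{l:functions} applies. Finally, the unit sphere of $\ell^2$, and with it $\s$, is homeomorphic to $\ell^2$ by a theorem of Klee \cite{K}.

\subsection{}
\label{ss:transitive}
A question of Furstenberg and Scarr, as stated in \cite[6.8]{P}, is whether the action can be transitive; see also \cite[Question 2.6]{Meg07} and, for the space $\Q$, \cite[Question 3.5]{vM}. It can: {\em some countable metrizable group acts continuously and transitively on $\Q$ so that all equivariant compactifications are singletons.} We combine our example with the familiar action of a lamplighter group on a tree.

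Let $T$ be the subspace of the product $X^{\Z}$ formed by all sequences
\[\xi=(\ldots,0,0,\xi_p,\ldots,\xi_q,\infty,\infty,\ldots),\qquad p\leq q,\quad \xi_p,\ldots,\xi_q\in E.\]
It is countable and metrizable and has no isolated points (vary $\xi_q$), so it is homeomorphic to $\Q$. The diagonal action of $G$ on $T$ is continuous and faithful. Let $\sigma$ be the shift of $T$, and for $a\in E$ let $\tau_a$ add $a$ to the coordinate $\xi_0$, with $\infty+a=\infty$. Denote by $\Gamma$ the countable group of homeomorphisms of $T$ generated by $G$, $\sigma$ and all the $\tau_a$. It is transitive: conjugates of the $\tau_a$ by powers of $\sigma$ turn $\xi_p,\ldots,\xi_q$ into zeros, and a power of $\sigma$ moves $q$ to $0$.

The elements of $G$ commute with each other and with $\sigma$, and $\tau_a$ centralizes $V_n$ once $a_r=0$ for all $r\geq n$. Thus each element of $\Gamma$ centralizes $V_n$ for all large $n$. The decreasing subgroups $V_n$, whose intersection is trivial, therefore form a base at the identity for a metrizable group topology on $\Gamma$. The action of $\Gamma$ is continuous, since it is an action by homeomorphisms and is continuous on the open subgroup $G$.

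Let $f$ be $\pi$-uniform on $T$, and let $\xi$ be as above. Define a continuous map $\iota\colon X\to T$ by letting $\iota(y)$ be $\xi$ with $y$ in place of $\xi_q$. For large $n$ the group $V_n$ fixes all the other coordinates of $\xi$, so $\iota$ is $V_n$-equivariant. Hence $f\circ\iota$ is $\pi$-uniform, and constant by Lemma \ref{l:constant}. In particular, $f(\xi)$ does not change when the last coordinate of $\xi$ lying in $E$ is replaced by $\infty$. Finitely many such replacements bring any two points of $T$ to a common point $(\ldots,0,0,\infty,\infty,\ldots)$. So $f$ is constant, and Lemma \ref{l:functions} applies once more.

\subsection{}
According to the preface of \cite{Meg26}, D.R. MacIver's project {\em Topology by Example} reports solutions to several questions discussed in that book. We have not seen those solutions and cannot compare them with our constructions. In particular, we claim no priority for the statements in \ref{ss:polish} and \ref{ss:transitive}.

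\end{document}
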